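# The Exact Ratio 1 − 1/e under Pure Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the repeated exponential mechanism can be made *pure*-DP in polynomial time, at only a logarithmic cost in the privacy parameter. As a result, we obtain an $\varepsilon$-DP algorithm for monotone decomposable submodular maximization over a rank-$k$ matroid on $m$ elements with approximation ratio exactly $1-1/e$ and error $O(k\log m\log k/\varepsilon)$. Earlier pure-DP algorithms either lose some $\eta$ in the ratio and a factor $1/\eta$ in the error (Ghazi et al., 2024), or have error at least quadratic in $k$. For $m\ge k^2$, our error is within an $O(\log k)$ factor of the lower bound. We also give a pure-DP $(1/e-\eta)$-approximation for non-monotone objectives, which answers the open question of Ghazi et al.

## 1 Introduction

Many selection problems ask for a small set of items that serves a population well. When the preferences of that population are sensitive, the chosen set should reveal little about any one person. Call two datasets *neighbors* if one is the other with a single user added.

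**Definition 1.1** (Dwork et al., 2006). An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal M(D)\in E]\le e^\varepsilon\Pr[\mathcal M(D')\in E]+\delta$ for all neighbors $D,D'$ and all events $E$. If $\delta=0$, it is *$\varepsilon$-DP*, or *pure*-DP.

**Monotone Submodular Maximization.** Each of the $n$ users $x\in D$ holds a submodular function $f_x:2^{[m]}\to[0,1]$, where $m\ge2$. We wish to maximize $F_D=\sum_{x\in D}f_x$ over the independent sets of a public matroid of rank $k$. A cardinality constraint is a special case. An output $S$ has *ratio* $\alpha$ and *error* $\kappa$ if $F_D(S)\ge\alpha\cdot\mathrm{OPT}-\kappa$.

For monotone functions, no constant ratio above $1-1/e$ is achievable in polynomial time unless P = NP (Feige, 1998). Pure DP forces error $\Omega(k\log(m/k)/\varepsilon)$ (Gupta et al., 2010). The table lists the known upper bounds, for constant failure probability.

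| Work | Constraint | Privacy | Ratio | Error |
|---|---|---|---|---|
| Gupta et al. (2010) | cardinality | $(\varepsilon,\delta)$ | $1-1/e$ | $k\log m\log(1/\delta)/\varepsilon$ |
| Chaturvedi et al. (2021) | matroid | $(\varepsilon,\delta)$ | $1-1/e-\eta$ | $k\log(m/\eta)\log(1/\delta)/(\eta\varepsilon)$ |
| Mitrovic et al. (2017) | cardinality | pure | $1-1/e$ | $k^2\log m/\varepsilon$ |
| Rafiey & Yoshida (2020) | matroid | pure | $1-1/e$ | $k^7\log m/\varepsilon^3$ |
| Ghazi et al. (2024) | cardinality | pure | $1-1/e-\eta$ | $k\log m/(\eta\varepsilon)$ |
| Ghazi et al. (2024) | matroid | pure | $1-1/e-\eta$ | $k\log(m/\eta)/(\eta\varepsilon)$ |
| **Theorem 1.2** | **matroid** | **pure** | $1-1/e$ | $k\log m\log k/\varepsilon$ |

Ghazi et al. run a greedy algorithm on a random $\Theta(\varepsilon)$ fraction of the users, and their $\eta$ comes from sampling error. Even with the best choice of $\eta$, their guarantee falls short of $(1-1/e)\mathrm{OPT}$ by about $\sqrt{\mathrm{OPT}\cdot k\log m/\varepsilon}$, which grows with the dataset.

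**Non-Monotone Submodular Maximization.** Without monotonicity, Chaturvedi et al. (2021) achieve ratio $1/e-\eta$ under $(\varepsilon,\delta)$-DP, with the same error as in the table. Ghazi et al. (2024, Section 6) ask for a pure-DP counterpart.

Two questions therefore remain. *Can pure DP attain the exact ratio $1-1/e$ with error nearly linear in $k$? Can it handle non-monotone objectives with such an error?*

### 1.1 Our Results

We answer both questions affirmatively.

**Theorem 1.2.** For any $0<\varepsilon,\beta<1$, there is an $\varepsilon$-DP algorithm for monotone decomposable submodular maximization under a matroid constraint that, with probability $1-\beta$, has ratio $1-1/e$ and error
$$O\!\left(\frac{k\log m\log(2k)+\log(1/\beta)}{\varepsilon}\right).$$

Relative to Theorems 1.1 and 1.2 of Ghazi et al., this removes $\eta$ from the ratio and replaces the factor $1/\eta$ by $\log(2k)$. It also improves on the $(\varepsilon,\delta)$-DP bounds whenever $\delta=k^{-\omega(1)}$.

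The ideal statement would have no factor $\log(2k)$, and we do not prove that. Appendix B shows that our main tool cannot avoid this factor.

**Theorem 1.3.** For any $0<\varepsilon,\beta,\eta<1$, there is an $\varepsilon$-DP algorithm for (possibly non-monotone) decomposable submodular maximization under a matroid constraint that, with probability $1-\beta$, has ratio $1/e-\eta$ and error
$$O\!\left(\frac{k\log(m/\eta)}{\eta\varepsilon}+\frac{\log(1/\beta)}{\varepsilon}\right).$$

Both algorithms run in expected time polynomial in $m$, $n$, $1/\beta$ and, for the second, $1/\eta$. We assume value and independence oracles, and we charge unit cost for real arithmetic and for sampling from standard distributions. The exponent of $m$ in Theorem 1.2 is large, and we have not optimized it.

### 1.2 Technical Overview

**A Likelihood Envelope.** The repeated exponential mechanism is not pure-DP with a useful parameter, because a user whose favorite candidates keep losing can make a transcript much less likely. Following Fitzsimons (2026), we replace the likelihood of a transcript by its largest discounted likelihood over nearby datasets. We allow only fractional deletions of users, so this envelope is the value of a concave program.

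**Sampling by Betting.** The difficulty is to sample from the envelope. A proposal distribution for rejection sampling need not be private, but it must dominate the envelope on *every* transcript. Domination is a regret bound against the best deletion in hindsight. We obtain it by placing, for each user, a small compounding bet that the user's candidates will lose. The idea comes from online learning (Cesa-Bianchi et al., 2007; Orabona & Pál, 2016).

**Matroids.** We apply this tool to a discrete-time version of the swap process of Ganz Rozenman et al. (2026). The process makes $\Theta(k\log k)$ swaps, which would cost a second logarithm. To avoid it, we make the early swaps more accurate, and we use a second betting rule to lower the weight of users who are already well served. Partial enumeration, as in Filmus & Ward (2014), then removes an $O(1/k)$ loss in the ratio.

**Non-Monotone Objectives.** The negative marginals of one user sum to at most one in absolute value. Noise drawn *once* per element therefore hides all of them. This gives one-sided privacy, to which the subsampling lemma of Ghazi et al. applies.

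## 2 Preliminaries

**Submodularity and Matroids.** We write $f(c\mid S)=f(S+c)-f(S)$, and $\hat f$ for the multilinear extension of $f$. We use the following standard facts for nonnegative submodular $f$ (Calinescu et al., 2011; Feldman et al., 2011). The partial derivatives of $\hat f$ are non-increasing, the map $t\mapsto\hat f(t\mathbf 1_A)$ is concave, and
$$\sum_{c\in S}(1-y_c)\,\partial_c\hat f(y)\ge\hat f(y\vee\mathbf 1_S)-\hat f(y),\qquad \hat f(y\vee\mathbf 1_S)\ge(1-\|y\|_\infty)f(S).\tag{1}$$

Any $y$ in the matroid polytope can be rounded, without access to $f$, to a random independent set $Y$ with $\mathbb E f(Y)\ge\hat f(y)$ (Chekuri et al., 2010). For any bases $A,A'$ there is a bijection $\pi:A\to A'$, equal to the identity on $A\cap A'$, such that every $A-i+\pi(i)$ is a base (Brualdi, 1969).

**Two Inequalities.** If $c\in C$ is drawn with probability proportional to $e^{\varphi(c)}$, then $\mathbb E\varphi(c)\ge\max\varphi-\ln|C|$. If $X\in[0,V]$ and $0<\lambda\le1$, then $\Pr[X\ge\mathbb EX-\lambda V]\ge\lambda$; we call this *reverse Markov*.

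**Subsampling.** An algorithm is *$\varepsilon$-add-DP* if the pure-DP inequality holds whenever $D=D'+x$.

**Lemma 2.1** (Ghazi et al., 2024, Corollary 3.2). Keeping each user independently with probability $1-e^{-\varepsilon}$ and then running a $(\ln2)$-add-DP algorithm is $\varepsilon$-DP.

**Private Selection.** An inverse-polynomial success probability will be enough for us.

**Lemma 2.2.** Let $\mathcal A$ be an $\varepsilon$-DP algorithm that outputs an independent set, and let $0<p,\beta<1$. There is a $6\varepsilon$-DP algorithm, making $O(1/(p\beta))$ calls to $\mathcal A$ in expectation, with the following property. If $\Pr[F_D(\mathcal A(D))\ge\tau]\ge p$, then with probability $1-\beta$ its output has value at least $\tau-O(\log(2/(p\beta))/\varepsilon)$.

*Proof.* Give each output $S$ the score $F_D(S)+\mathrm{Lap}(1/\varepsilon)$. The resulting pair is $2\varepsilon$-DP. Generate such pairs repeatedly, stop after each one with probability $\gamma=p\beta/2$, and return the pair with the highest score. This random stopping rule at most triples the privacy parameter (Liu & Talwar, 2019).

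The probability of stopping before any set of value at least $\tau$ appears is at most $\gamma/p=\beta/2$. The expected number of noise values of magnitude above $\ln(2/(\gamma\beta))/\varepsilon$ is $\beta/2$. The claim follows. ∎

## 3 Purifying the Repeated Exponential Mechanism

A *protocol* has $T$ rounds. Round $s$ has a finite candidate set $C_s$ and, for every possible user $x$, a score function $a_{x,s}:C_s\to[0,1]$. Both may depend on the earlier choices $o_1,\dots,o_{s-1}$, but they do not otherwise depend on the dataset.

The *repeated exponential mechanism* with parameter $\theta>0$ chooses $o_s=c$ with probability proportional to $\exp(\theta\sum_{x\in D}a_{x,s}(c))$. Let $P_D(o)$ be the probability that it produces the transcript $o=(o_1,\dots,o_T)$.

**Assumption 3.1** (Realized Score). For every user $x$ and every transcript, $\sum_sa_{x,s}(o_s)\le\Delta$.

**Assumption 3.2** (Load). There is an efficiently computable function $\mu(D)$ of sensitivity one such that $\sum_{x\in D}a_{x,s}(c)\le\mu(D)$ for every round, history and candidate.

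**Theorem 3.3.** Let $0<q\le1/T$ and $B=2\Delta+2\log_2(1/q)+2$. Under Assumptions 3.1 and 3.2, there is a polynomial-time $\theta(B+3)$-DP algorithm that outputs a transcript or $\bot$. It outputs each transcript $o$ with probability at least
$$\tfrac12\exp\big(-\theta-2\theta qT\mu(D)\big)\cdot P_D(o).$$

For a weight vector $v\in\mathbb R^D$, define the log-likelihood
$$\ell_D(v;o)=\sum_{s=1}^T\Big[\sum_xv_xa_{x,s}(o_s)-\ln\sum_{c\in C_s}\exp\Big(\sum_xv_xa_{x,s}(c)\Big)\Big].$$
Each summand is concave in $v$, and $\ell_D(\theta\mathbf 1;o)=\ln P_D(o)$. The *envelope* is
$$\Psi_D(o)=\max_{u\in[0,\theta]^D}\big\{\ell_D(\theta\mathbf 1-u;o)-B\|u\|_1\big\}\ \ge\ \ln P_D(o).$$

**Lemma 3.4.** If $D=D'+x$, then $|\Psi_D(o)-\Psi_{D'}(o)|\le\theta B$ for every $o$.

*Proof.* Taking $u_x=\theta$ gives $\Psi_D\ge\Psi_{D'}-\theta B$. Conversely, giving $x$ a weight in $[0,\theta]$ can only increase the normalizers, and it adds at most $\theta\Delta\le\theta B$ to the linear terms. ∎

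> **Algorithm 1: Purified Repeated EM**
>
> 1. Give every user the stake $b_{x,1}=0$. For $s=1,\dots,T$:
>    - Draw $o_s$ from $p_s(c)\propto\exp\big(\sum_x(\theta-b_{x,s})a_{x,s}(c)\big)$.
>    - For every $x$, let $\lambda_{x,s}=\mathbb E_{c\sim p_s}a_{x,s}(c)$ and $r_{x,s}=\lambda_{x,s}-a_{x,s}(o_s)$.
>    - For every $x$ that has not retired, set $b_{x,s+1}=b_{x,s}(1+r_{x,s}/2)+\theta q\lambda_{x,s}$. If this value is at least $\theta T$, then $x$ *retires*, and its stake is $0$ in all later rounds.
> 2. Let $Q_D(o)=\prod_sp_s(o_s)$. Deterministically compute some $\tilde\Psi_D(o)\in[\Psi_D(o)-\theta,\Psi_D(o)]$, and set $g_D(o)=\frac12\exp\big(\tilde\Psi_D(o)-2\theta qT\mu(D)\big)$.
> 3. Output $o$ with probability $g_D(o)/Q_D(o)$. Otherwise output $\bot$.

The concave program in Step 2 has a domain of diameter $\theta\sqrt n$ and gradients of norm at most $(T+B)\sqrt n$. So $O(n^2(T+B)^2)$ iterations of projected gradient ascent suffice. The next lemma shows that Step 3 is well defined.

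**Lemma 3.5** (Domination). For every $D$ and $o$, we have $\Psi_D(o)\le\ln Q_D(o)+2\theta qT\mu(D)$.

*Proof.* Fix $u\in[0,\theta]^D$. At the weights $\theta\mathbf 1-b_{\cdot,s}$, the $s$-th summand of $\ell_D$ has value $\ln p_s(o_s)$ and gradient $-r_{\cdot,s}$. By concavity,
$$\ell_D(\theta\mathbf 1-u;o)-\ln Q_D(o)\le\sum_x\sum_s(u_x-b_{x,s})\,r_{x,s}.\tag{2}$$

Fix a user, drop the subscript $x$, and let $\Lambda=\sum_s\lambda_s\le T$. Let $b^*$ be the last value produced by the stake update, before any reset. Stakes are nonnegative because $r_s\ge-1$. The update telescopes to
$$\sum_sb_sr_s\ge2b^*-2\theta q\Lambda.\tag{3}$$

We claim that $2b^*\ge\theta(\Lambda-B)$. This is immediate if the user retires or if $\Lambda\le B$. Otherwise, put $w_s=b_s+2\theta q$ and $a_s=a_s(o_s)$. Then
$$w_{s+1}=w_s\Big(1+\frac{\lambda_s}2\Big)-\frac{b_sa_s}2\ \ge\ w_s\Big(1+\frac{\lambda_s}2\Big)\Big(1-\frac{a_s}2\Big)\ \ge\ w_s\,(3/2)^{\lambda_s}\,2^{-a_s}.$$
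Since $(3/2)^B\ge2^{\Delta+1}/q$, Assumption 3.1 gives
$$w_{T+1}\ge2\theta q\,(3/2)^\Lambda\,2^{-\Delta}\ge4\theta\,(3/2)^{\Lambda-B}.$$
Hence $b^*\ge2\theta(3/2)^{\Lambda-B}\ge\theta(\Lambda-B)/2$, which proves the claim.

As $0\le u\le\theta$ and $b^*\ge0$, the claim implies $u(\Lambda-B)\le2b^*$. Combining this with (3) and $\sum_sr_s\le\Lambda$, we get
$$\sum_s(u-b_s)r_s\le u\Lambda-2b^*+2\theta q\Lambda\le Bu+2\theta q\Lambda.$$
Finally, $\sum_x\Lambda_x\le T\mu(D)$ by Assumption 3.2. Substituting into (2) and maximizing over $u$ completes the proof. ∎

*Proof of Theorem 3.3.* By Lemma 3.5, $g_D\le Q_D/2$. So Algorithm 1 outputs $o$ with probability exactly $g_D(o)$. The stated lower bound follows from $\tilde\Psi_D\ge\ln P_D-\theta$.

Let $\varepsilon_0=\theta(B+3)$. For neighbors $D,D'$, Lemma 3.4 gives
$$|\ln g_D(o)-\ln g_{D'}(o)|\le\theta B+\theta+2\theta qT\le\varepsilon_0.$$
It remains to consider the output $\bot$. Let $Z\ge Z'$ be the total masses of $g_D$ and $g_{D'}$, in the appropriate order. Then $Z\le1/2$ and $Z'\ge e^{-\varepsilon_0}Z$, so
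$$1\le\frac{1-Z'}{1-Z}\le1+\frac{Z-Z'}{Z}\le2-e^{-\varepsilon_0}\le e^{\varepsilon_0}.\qquad∎$$

## 4 Algorithm I: Monotone Objectives

Until the proof of Theorem 1.2, we assume that $k\ge10$, that the matroid has no loops, and that every $f_x$ is monotone with $f_x(\emptyset)=0$. Let $S^*$ be an optimal base, and set
$$\mu(D)=\max_cF_D(\{c\})\le\mathrm{OPT}.$$

### 4.1 The Swap Protocol

Let $T=\lceil k\ln k\rceil$ and $J=\lceil k^4\ln m\rceil$. Define
$$t_s=(1-1/k)^{T-s},\qquad h_s=t_s-t_{s-1}=t_s/k.$$
Thus $t_0\le1/k$ and $t_T=1$. The protocol stores a base in $k$ numbered positions, starting from a fixed base $A_0$. Each user has a *discount*, initially $z_{x,1}=1/k$.

> **Algorithm 2: Round $s$ of the Swap Protocol**
>
> 1. Choose a uniformly random position, and let $A^-$ be $A_{s-1}$ without the element in that position. Draw independent sets $R_1,\dots,R_J\subseteq A^-$, each keeping every remaining position independently with probability $t_s$.
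> 2. The candidates are $C_s=\{c\notin A^-:A^-+c\text{ is a base}\}$. The scores are
> $$a_{x,s}(c)=\sqrt{t_s}\,(1-z_{x,s})\,\gamma_{x,s}(c),\qquad\text{where }\ \gamma_{x,s}(c)=\frac1J\sum_jf_x(c\mid R_j).$$
> 3. Put the chosen candidate $o_s$ in the empty position to form $A_s$. With $g_{x,s}=\gamma_{x,s}(o_s)\in[0,1]$, set
> $$z_{x,s+1}=\min\big\{1,\ z_{x,s}(1+g_{x,s}-5/k)+5/k^2\big\}.$$

The random choices in Step 1 concern only positions, so we draw them all in advance, independently of the data. Once they are fixed, this is a protocol in the sense of Section 3. By induction, $z_{x,s}\in[1/k,1]$. Assumption 3.2 holds by submodularity.

The next lemma verifies Assumption 3.1 and shows that the discounts cost little.

**Lemma 4.1.** For every user and every transcript, omitting the subscript $x$:

(a) $\sum_sa_s(o_s)\le\Delta:=6\ln k+60$.

(b) $\sum_sh_sz_s\le\frac14\sum_st_sz_sg_s+\frac5{4k}$.

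*Proof.* (a) We first show that
$$\ln z_{s+1}-\ln z_s\ge(1-z_s)g_s/2-10/k.$$
If $z_{s+1}=1$, the left side is $-\ln z_s\ge1-z_s$. Otherwise $z_{s+1}/z_s\ge(1+g_s)(1-5/k)$, and the logarithm of this product is at least $g_s/2-10/k$.

Since $\ln z_s\in[-\ln k,0]$, it follows that $\sum(1-z_s)g_s\le2\ln k+20$ over any window of at most $k$ consecutive rounds. On the window $jk\le T-s<(j+1)k$ we have $t_s\le e^{-j}$. The claim follows from $\sum_{j\ge0}e^{-j/2}<3$.

(b) Multiply the update by $t_s=t_{s-1}+h_s$ to get
$$t_sz_{s+1}\le t_{s-1}z_s+z_s(t_sg_s-4h_s)+5h_s/k.$$
Summing over $s$ gives $0\le t_0/k+\sum_sz_s(t_sg_s-4h_s)+5(1-t_0)/k$, which implies (b). ∎

**Lemma 4.2.** If the choices $o_s$ are made by the repeated exponential mechanism with parameter $\theta$, then
$$\mathbb E F_D(A_T)\ge\Big(1-\frac1e-\frac5k\Big)\mathrm{OPT}-\frac{2k\ln m}\theta.$$

*Proof.* Let $V_s=\mathbb E\hat F_D(t_s\mathbf 1_{A_s})$, so that $V_T=\mathbb EF_D(A_T)$. Let $\bar\gamma_{x,s}(c)$ be the mean of $\gamma_{x,s}(c)$ over $R_1,\dots,R_J$. Fix a round $s$ and write $A=A_{s-1}$.

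*Removal.* Let $\phi(t)=\hat F_D(t\mathbf 1_A)$. By multilinearity, the average of $\hat F_D(t_s\mathbf 1_{A^-})$ over the random position is $\phi(t_s)-h_s\phi'(t_s)$. By concavity, this is at least $\phi(t_{s-1})$. Therefore
$$V_s\ge V_{s-1}+t_s\,\mathbb E\sum_x\bar\gamma_{x,s}(o_s).\tag{4}$$

*Sampling.* For each $c$, the sum $\sum_x\gamma_{x,s}(c)$ is an average of $J$ independent variables in $[0,\mathrm{OPT}]$. By Hoeffding's lemma, the expected maximum over $c$ of its excess over its mean is at most $\mathrm{OPT}\sqrt{\ln m/(2J)}$. Hence
$$\mathbb E\sum_x\bar\gamma_{x,s}(o_s)\ge\mathbb E\sum_xg_{x,s}-\mathrm{OPT}/k^2.\tag{5}$$

*Insertion.* Let $\pi:A\to S^*$ be an exchange bijection, and let $c^*\in C_s$ be the image of the removed element. Neither $c^*$ nor the discounts $z_{x,s}$ depend on this round's samples. Comparing $o_s$ with $c^*$ thus gives
$$\mathbb E\sum_x(1-z_{x,s})g_{x,s}\ge\mathbb E\sum_x(1-z_{x,s})\bar\gamma_{x,s}(c^*)-\frac{\ln m}{\theta\sqrt{t_s}}.\tag{6}$$
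We have $\bar\gamma_{x,s}(c^*)=\partial_{c^*}\hat f_x(t_s\mathbf 1_{A^-})\ge\partial_{c^*}\hat f_x(t_s\mathbf 1_A)\ge0$. Given the earlier rounds, $c^*$ is uniform on $S^*$. By (1) and monotonicity, the conditional mean of $\bar\gamma_{x,s}(c^*)$ is therefore at least
$$\big(f_x(S^*)-\hat f_x(t_s\mathbf 1_A)\big)/k.$$
Concavity also gives $\phi(t_s)\le\frac k{k-1}\phi(t_{s-1})\le\phi(t_{s-1})+2\,\mathrm{OPT}/k$.

Combining these bounds with (4), (5) and (6), we obtain
$$\begin{aligned}\mathrm{OPT}-V_s\le{}&(1-h_s)(\mathrm{OPT}-V_{s-1})+\frac{3h_s\mathrm{OPT}}k+\frac{\sqrt{t_s}\ln m}\theta\\&+\mathbb E\sum_xz_{x,s}\big(h_sf_x(S^*)-t_sg_{x,s}\big).\end{aligned}$$

*Unrolling.* When we unroll this recurrence, round $s$ receives the weight $\omega_s=\prod_{s'>s}(1-h_{s'})$. Since $h_s\le1/2$ and $\sum_sh_s\le1$, we have $\omega_s\in[1/4,1]$. Lemma 4.1(b) and $f_x(S^*)\le1$ then give, for every user and every transcript,
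$$\sum_s\omega_sz_{x,s}\big(h_sf_x(S^*)-t_sg_{x,s}\big)\le\frac5{4k}f_x(S^*).$$
Moreover, $\prod_s(1-h_s)\le e^{-1+1/k}\le\frac1e+\frac1{2k}$ and $\sum_s\sqrt{t_s}\le2k$. The lemma follows because $\frac12+3+\frac54\le5$. ∎

### 4.2 The Private Algorithm

**Lemma 4.3.** For $0<\varepsilon<1$, there is a polynomial-time $2\varepsilon$-DP algorithm that, with probability $\Omega(m^{-3})$, outputs a base of value at least
$$(1-1/e-8/k)\,\mathrm{OPT}-O(k\log m\log k/\varepsilon).$$

*Proof.* Take $q=1/(k^2T)$, so that $B=O(\log k)$ in Theorem 3.3. Release $\tilde\mu=\mu(D)+\mathrm{Lap}(1/\varepsilon)$, and define $\theta$ by
$$\frac1\theta=\frac{B+3}\varepsilon+\frac{\max\{\tilde\mu,0\}}{k^2\ln m}.$$
Run Algorithm 1 on the swap protocol. Output $A_T$, or $\emptyset$ if the result is $\bot$. Since $\theta(B+3)\le\varepsilon$ for every value of $\tilde\mu$, the algorithm is $2\varepsilon$-DP by composition.

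With probability $1-1/e$ we have $|\tilde\mu-\mu(D)|\le1/\varepsilon$. Fix such a $\tilde\mu$. Then
$$\theta\mu(D)\le k^2\ln m+1,\qquad\frac{2k\ln m}\theta\le\frac{2\,\mathrm{OPT}}k+O\Big(\frac{k\log m\log k}\varepsilon\Big).$$
By Lemma 4.2 and reverse Markov, the repeated exponential mechanism reaches the claimed value with probability at least $1/k$.

Now fix any outcome of the random choices in Step 1 of Algorithm 2. By Theorem 3.3, Algorithm 1 outputs each transcript $o$ with probability at least
$$\tfrac12e^{-\theta-2\theta\mu(D)/k^2}P_D(o)\ge P_D(o)/(6m^2).$$
Summing over the successful transcripts and averaging over those choices proves the lemma. ∎

*Proof of Theorem 1.2.* We now drop the assumptions made at the start of this section. If $k<32$, run the exponential mechanism (McSherry & Talwar, 2007) over all $m^{O(1)}$ independent sets.

Otherwise, choose a uniformly random set $R\subseteq[m]$ of size $22$, and output $\emptyset$ if it is dependent. If it is independent, contract $R$, delete the loops, and apply Lemma 4.3 to the functions $f_x(\cdot\cup R)-f_x(R)$. Output the union of $R$ and the result. The contracted matroid has rank $k'=k-22\ge10$.

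By submodularity, some $R\subseteq S^*$ of size $22$ satisfies $F_D(R)\ge22\,\mathrm{OPT}/k$. For this $R$, the contracted optimum is
$$\mathrm{OPT}'=\mathrm{OPT}-F_D(R)\le(k'/k)\,\mathrm{OPT}.$$
So with probability $\Omega(m^{-25})$, up to the additive term of Lemma 4.3, the output has value at least
$$F_D(R)+\Big(1-\frac1e-\frac8{k'}\Big)\mathrm{OPT}'\ \ge\ \Big(1-\frac1e\Big)\mathrm{OPT}+\Big(\frac{22}e-8\Big)\frac{\mathrm{OPT}}k\ \ge\ \Big(1-\frac1e\Big)\mathrm{OPT}.$$
Apply Lemma 2.2 and rescale $\varepsilon$ by a constant. ∎

## 5 Algorithm II: Non-Monotone Objectives

### 5.1 Greedy with Persistent Noise

Suppose each user has a submodular function $H_x:2^U\to[0,1]$ on a finite set $U$, and let $H_D=\sum_{x\in D}H_x$. The *noisy greedy* algorithm first draws independent $\xi_u\sim\mathrm{Lap}(3)$ for all $u\in U$, and keeps these values throughout.

It starts from $S=\emptyset$. In each step, a rule that depends only on the earlier outcomes declares some elements of $U\setminus S$ eligible. The algorithm adds the eligible $u$ that maximizes $H_D(u\mid S)+\xi_u$, provided this value is positive. Otherwise it adds nothing.

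**Lemma 5.1.** The sequence of outcomes of noisy greedy is $(\ln2)$-add-DP.

*Proof.* Let $D=D'+x$. Fix a sequence of outcomes that selects $u_1,\dots,u_j$, and let $S_i=\{u_1,\dots,u_i\}$. Define
$$d(u_i)=H_x(u_i\mid S_{i-1}),\qquad d(u)=\min\{0,H_x(u\mid S_j)\}\quad\text{for }u\notin S_j.$$
By submodularity, $d(u)\le H_x(u\mid S)$ whenever $u$ is eligible at the current set $S$. Equality holds when $u$ is selected.

Replacing $(D,\xi)$ by $(D',\xi+d)$ therefore preserves the noisy score of each winner and raises no other noisy score. Ties have probability zero. So if $\xi$ produces the given outcomes on $D$, then $\xi+d$ produces them on $D'$.

Let $U^+$ and $U^-$ be the sets on which $d$ is positive and negative. Two applications of submodularity give
$$\sum_{u\in U^+}d(u)\le H_x(U^+)-H_x(\emptyset),\qquad H_x(S_j\cup U^-)-H_x(\emptyset)\le\sum_{u\in U}d(u).$$
The first inequality bounds the positive part of $d$ by $1$. Together, they give
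$$\sum_{u\in U^-}|d(u)|\le H_x(U^+)-H_x(S_j\cup U^-)\le1.$$
Hence $\|d\|_1\le2$, and the shift changes the density of the noise by a factor of at most $e^{2/3}<2$. ∎

### 5.2 Proof of Theorem 1.3

We implement the measured continuous greedy algorithm of Feldman et al. (2011) as a single run of noisy greedy.

**The Algorithm.** Let $L=\Theta(1/\eta)$ be a sufficiently large integer and let $\lambda=1/L$. Keep each user with probability $p=1-e^{-\varepsilon}$. Let $F$ be the objective of the subsample, and let $V$ be its optimum.

Take $U=[m]\times[L]$, and call $(c,i)$ the $i$-th *copy* of $c$. Associate with this copy the interval
$$I_i=\big[1-(1-\lambda)^{i-1},\ 1-(1-\lambda)^i\big).$$
Draw $J=O(k^3L^7\log(mL))$ independent uniform points $w^j\in[0,1]^m$, and define
$$H_x(S)=\frac1J\sum_jf_x\big(\{c:\ w^j_c\in I_i\text{ for some }(c,i)\in S\}\big).$$
The intervals are disjoint, so each $w^j$ activates at most one copy of each element. It follows that $H_x$ is submodular. Its mean over the points $w^j$ is $\hat f_x(y(S))$, where $y(S)_c=\sum_{(c,i)\in S}|I_i|$.

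Run noisy greedy on the subsample for $L$ phases of $k$ steps each. Let $Y$ be the set of elements with a copy selected so far in the current phase. For every $c\notin Y$ such that $Y+c$ is independent, the first unselected copy of $c$ is eligible. Selecting that copy increases $y_c$ by $\lambda(1-y_c)$.

Let $y^r$ be the vector after phase $r$. Then $\|y^r\|_\infty\le1-(1-\lambda)^r$, and $y^L$ lies in the matroid polytope. Round $y^L$ and output the result. By Lemmas 5.1 and 2.1, this algorithm is $\varepsilon$-DP.

**Utility.** Each set that the algorithm can evaluate has at most $kL$ copies, and the underlying elements form a union of $L$ independent sets. By subadditivity, each sampled value of $F$ lies in $[0,LV]$.

By Hoeffding's inequality and a union bound, with probability $0.99$ all these evaluations are accurate to within $V/(kL^2)$. With probability $0.99$, every noise value has magnitude at most $\zeta=3\ln(100mL)$. Assume that both events hold, and put $\rho=2V/(kL^2)+\zeta$. Each step then increases $\hat F(y)$ by at least
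$$\max\Big\{0,\ \max_{c\text{ eligible}}\lambda(1-y_c)\,\partial_c\hat F(y)\Big\}-2\rho.$$

Let $S^*$ be optimal for $F$. At step $i$ of a phase, at least $|S^*|-i+1$ elements of $S^*$ are eligible, by the matroid augmentation property. Working backwards from step $|S^*|$, we can therefore assign the elements of $S^*$ to distinct steps at which they are eligible.

Within phase $r$, both $1-y_c$ and $\partial_c\hat F(y)$ are non-increasing. Using (1), we get
$$\begin{aligned}\hat F(y^r)-\hat F(y^{r-1})&\ge\lambda\sum_{c\in S^*}(1-y^r_c)\,\partial_c\hat F(y^r)-2k\rho\\&\ge\lambda\big((1-\lambda)^rV-\hat F(y^r)\big)-2k\rho.\end{aligned}$$
Since $1/(1+\lambda)\ge1-\lambda$, induction gives $\hat F(y^r)\ge r\lambda(1-\lambda)^{r+1}V-2k\rho r$. In particular,
$$\hat F(y^L)\ge(1/e-5\lambda)V-2kL\zeta.$$
By reverse Markov, rounding loses at most a further $\lambda V$ with probability at least $\lambda$.

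It remains to pass from the subsample to $D$. By the Chernoff bound and a union bound, with probability $0.99$ every set $S$ of size at most $k$ satisfies
$$|F(S)-pF_D(S)|\le\lambda pF_D(S)+O(kL\log m).$$
Since $p\ge\varepsilon/2$, with probability at least $\lambda/2$ the output has value at least
$$(1/e-O(\lambda))\,\mathrm{OPT}-O(kL\log(mL)/\varepsilon).$$
Apply Lemma 2.2 and rescale $\varepsilon$ by a constant. ∎

## 6 Conclusion and Open Questions

Rejection sampling makes the repeated exponential mechanism pure-DP without discarding any data. This yields the exact ratio $1-1/e$ over every matroid, with error nearly linear in $k$.

The main remaining question is whether error $O(k\log(em/k)/\varepsilon)$ is achievable at that ratio in polynomial time. We neither prove nor refute this. For non-monotone objectives, it would be interesting to reach the best non-private ratios, which exceed $1/e$, with the optimal error.

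## A Additional Related Work

**Envelopes.** Fitzsimons (2026) used a discounted likelihood envelope for query release, building on the extension theorem of Borgs et al. (2018). That construction is not efficient. Zou (2026) reached the same rate by perturbing the input histogram, in time polynomial in the size of the data universe. Our universe consists of all bounded submodular functions, so we cannot perturb a histogram over it. Algorithm 1 touches only the users who are present.

**Bounded Sensitivity.** Mitrovic et al. (2017), Rafiey & Yoshida (2020), and Zadicario & Milo (2026) treat the larger class of objectives with bounded sensitivity. Our results require decomposability.

## B The Logarithm in Theorem 3.3 Is Necessary

The following proposition concerns algorithms that dominate $P_D$ pointwise. It is not a lower bound for submodular maximization.

**Proposition B.1.** Let $b\ge1$ and $h=\lceil3b\rceil$, and let $1/\theta$ be an integer. There is a $T$-round protocol with $\Delta=1$ and the following property. If a $b\theta$-DP algorithm outputs each $o$ with probability at least $\alpha P_D(o)$ whenever $\mu(D)\le1/\theta$, then
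$$\ln(1/\alpha)\ge\tfrac12\lfloor T/h\rfloor\,4^{-h}.$$
In particular, achieving $\alpha\ge T^{-O(1)}$ for all protocols requires $b=\Omega(\log T)$.

*Proof.* Form $G=\lfloor T/h\rfloor$ blocks of $h$ rounds, each round having candidates $\{0,1\}$. Give any remaining rounds a single candidate. A user of type $j$ assigns score one to candidate $1$ during block $j$, until that candidate is first chosen in the block. All other scores are zero. Let $\mu(D)$ be the largest number of users of any one type.

Let $D$ contain $1/\theta$ users of each type. For a transcript $o$, let $X(o)$ be the set of its all-zero blocks. Let $D_o$ be $D$ with the types in $X(o)$ removed. By group privacy, the algorithm outputs $o$ on $D$ with probability at least $\alpha e^{-b|X(o)|}P_{D_o}(o)$.

The blocks are independent under the repeated exponential mechanism. A block is all zero with probability $(1+e)^{-h}$ when its users are present, and with probability $2^{-h}$ when they are absent. Summing over $o$ gives
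$$1\ge\alpha\big(1-(1+e)^{-h}+e^{-b}2^{-h}\big)^G\ge\alpha\big(1+4^{-h}\big)^G,$$
where we used $((1+e)/2)^h\ge2e^b$. Taking logarithms proves the claim. ∎
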